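\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\vep}{\varepsilon}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{{\bf 1}}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of convexity in big classes]{A direct proof of the convexity of the Mabuchi functional in big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
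We prove directly that the Mabuchi functional of a big cohomology class is convex along weak geodesics with minimal singularities. This contains the almost convexity theorem of Di Nezza, Trapani and Trusiani. The proof glues local Bergman kernels on the given manifold. It uses no Fujita approximation, and it does not assume convexity in K\"ahler or nef classes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$ with $\int_X\omega^n=1$, and $dd^c=\frac i\pi\partial\bar\partial$. In a K\"ahler class, the metrics of constant scalar curvature are the critical points of the Mabuchi functional, which is convex along smooth geodesics \cite{Mab87}. Berman and Berndtsson \cite{BB17} showed that it is also convex along the weak geodesics of Chen \cite{Chen00}. Di Nezza and Lu \cite{DNL22} extended this to classes that are big and nef.

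\smallskip

Arbitrary big classes were treated by Di Nezza, Trapani and Trusiani \cite{DTT24}, whose setting is the following. Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, and put $V:=\vol(\theta)$, $\theta_u:=\theta+dd^cu$ and $\MA(u):=V^{-1}\theta_u^n$. Let $\varphi$ be the $\theta$-psh function with $\MA(\varphi)=\omega^n$ and $\sup_X\varphi=0$. It has minimal singularities, and $\Ric(\theta_\varphi)=\Ric(\omega)=-dd^c\log(\omega^n/d\lambda)$, where $d\lambda$ is Lebesgue measure in any chart. For $u\in\PSH(X,\theta)$ with minimal singularities and a smooth closed real $(1,1)$-form $\sigma$, set
\begin{align*}
E(u)&:=\frac1{(n+1)V}\sum_{j=0}^n\int_X(u-\varphi)\,\theta_u^j\wedge\theta_\varphi^{n-j},\\
E_\sigma(u)&:=\frac1{nV}\sum_{j=0}^{n-1}\int_X(u-\varphi)\,\sigma\wedge\theta_u^j\wedge\theta_\varphi^{n-1-j}.
\end{align*}
The entropy $\Ent(u)$ is $\int_Xf\log f\,\omega^n$ if $\MA(u)=f\omega^n$, and $+\infty$ if $\MA(u)$ has no density. With $\bar S_\varphi:=\frac nV\int_X\Ric(\omega)\wedge\theta_\varphi^{n-1}$, the Mabuchi functional is
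$$
\cM_{\theta,\varphi}(u):=\bar S_\varphi E(u)-nE_{\Ric(\omega)}(u)+\Ent(u).
$$
The main theorem of \cite{DTT24} says that along a weak geodesic with minimal singularities
\begin{equation}\label{eq:DTT}
\cM_{\theta,\varphi}(u_t)\le(1-t)\cM_{\theta,\varphi}(u_0)+t\cM_{\theta,\varphi}(u_1)+\frac{n\|u_0-u_1\|_\infty}{2V}\,H.
\end{equation}
Here $H\in[0,+\infty]$ is the infimum of $\liminf_k\{\eta_k\}^{n-1}\cdot K_{Y_k/X}$ over the monotone Fujita approximations of $\{\theta\}$ by big and nef classes $\{\eta_k\}$ on modifications $Y_k\to X$. Trusiani has since constructed Fujita approximations for which these numbers tend to zero \cite{Tru26a,Tru26b}, using in the transcendental case the orthogonality theorem of Tosatti \cite{Tos26}. He announces in \cite{Tru26b} that this yields convexity with no error term.

We prove \eqref{eq:DTT} in that sharper form. What is new is the proof, in which $H$ never appears.

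\begin{theorem}\label{thm:main}
Suppose that $u_0,u_1\in\PSH(X,\theta)$ have minimal singularities. Then so does every point $u_t$ of the weak geodesic between them, and
$$
\cM_{\theta,\varphi}(u_t)\le(1-t)\cM_{\theta,\varphi}(u_0)+t\cM_{\theta,\varphi}(u_1),\qquad 0\le t\le1.
$$
In particular \eqref{eq:DTT} holds.
\end{theorem}

The argument of \cite{DTT24} projects the endpoints to prescribed singularity types, moves them to $Y_k$, and applies \cite{DNL22}, which in turn rests on \cite{BB17} and \cite{Chen00}. It then compares the functionals of $X$ and $Y_k$ through energies on the exceptional divisors, using the theorem of Collins and Tosatti \cite{CT15}, and lets $k\to\infty$. None of these steps or results is needed here.

\smallskip

The idea is as follows. View the geodesic as a function $U$ on the product of $X$ with an annulus, and suppose that $\MA(u_t)=f_t\omega^n$. If $kU+\log f_t$ were $(k\theta-\Ric(\omega))$-psh for some $k$, then wedging with the positive current $R=(\theta+dd^cU)^n$ would show that
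$$
\Ent(u_t)-nE_{\Ric(\omega)}(u_t)+k\Big[\int_Xu_t\,\MA(u_t)+nE_\theta(u_t)\Big]
$$
is convex. The bracket is affine in $t$ by the orthogonality relation, so the theorem would follow. We make this rigorous by replacing $f_t$ with Bergman densities of small coordinate balls, glued by taking a maximum. The positivity lost in the gluing is bounded and tends to zero off an analytic set. Since $R$ does not charge that set, no error term survives.

Besides basic pluripotential theory in big classes \cite{Bou02,BEGZ10,DDL18}, the main inputs are two local results: Kiselman's minimum principle and Berndtsson's theorem on Bergman kernels. We prove the required orthogonality (Section \ref{sec:orth}) and regularity of geodesics (Section \ref{sec:reg}) by short arguments.

\smallskip

Several ideas are borrowed. Pairing truncated local Bergman kernels with $R$ is the method of \cite{BB17}, and their convexity in the radius is used in the spirit of \cite{BL16}. Orthogonality is due to \cite{BDPP13,WN19} on projective manifolds and to \cite{Tos26} in general. Our proof of it differs from Tosatti's, but like those in \cite{Chi16,Pop16,Tos26} it feeds a Hahn--Banach functional into a Monge--Amp\`ere equation. The regularity argument follows the strategy of Berman and Demailly \cite{BD12}, completed by Di Nezza and Trapani \cite{DNT21}, with analytic discs in place of the exponential map. Gluing by maxima is a standard device, see \cite{Dem92,BK07}.

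\section{Preliminaries}

Fix a $\theta$-psh function $\psi\le0$ with analytic singularities, smooth on the Zariski open set $\Omega:=\{\psi>-\infty\}$, such that $\theta_\psi$ dominates a K\"ahler form \cite{Dem92}. Potentials with minimal singularities for a closed form $\sigma\ge\theta$ are locally bounded on $\Omega$, and we only multiply currents whose potentials have this property. Their non-pluripolar product is the Bedford--Taylor product on $\Omega$, extended by zero. It is a closed positive current on $X$ \cite[Theorem 1.8]{BEGZ10}. We use the following standard facts about such potentials and currents.

\begin{itemize}
\item[(P1)] The mass $\int_XT_1\wedge\dots\wedge T_n$ does not decrease when the $T_i$ are replaced by less singular positive currents in the same classes \cite[Theorem 1.16]{BEGZ10}.
\item[(P2)] If $f,g$ are bounded differences of quasi-psh functions and $S$ is a closed positive current of bidimension $(1,1)$, then $\int_\Omega f\,dd^cg\wedge S=\int_\Omega g\,dd^cf\wedge S$ \cite[Theorem 1.14]{BEGZ10}.
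\item[(P3)] If $\{\sigma\}$ is big and $f\ge0$ is bounded with $\int_Xf\omega^n=\vol(\sigma)$, then $T^n=f\omega^n$ for some positive current $T\in\{\sigma\}$ with minimal singularities \cite[Theorems 3.1 and 4.1]{BEGZ10}.
\item[(P4)] If $u\le v$ are $\sigma$-psh, then $\id_{\{u=v\}}\sigma_u^n\le\id_{\{u=v\}}\sigma_v^n$ \cite[Chapter 3]{GZ17}.
\item[(P5)] On potentials with minimal singularities, $E$, $E_\sigma$ and (weakly) $\MA$ are continuous under decreasing limits and uniform limits. Indeed, the convergence theorems of \cite{BT82} apply on $\Omega$, and no mass escapes from $\Omega$ by (P1).
\end{itemize}

For $u,v$ with minimal singularities put $S(u,v):=\sum_{j=0}^{n-1}\theta_u^j\wedge\theta_v^{n-1-j}$. If $g$ is bounded and $\omega$-psh, (P2) gives
\begin{equation}\label{eq:ibp}
\int_Xg\,(\theta_u^n-\theta_v^n)=\int_\Omega(u-v)\,dd^cg\wedge S(u,v),\qquad \int_\Omega dd^cg\wedge S(u,v)=0.
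\end{equation}
Writing $dd^cg=\omega_g-\omega$, we get
\begin{equation}\label{eq:cln}
\Big|\int_Xg\,\MA(u)-\int_Xg\,\MA(v)\Big|\le C\|u-v\|_\infty,\qquad C=C(\theta,\omega).
\end{equation}
By truncating $g$ and taking $v=\varphi$, we see that every quasi-psh function is $\MA(u)$-integrable. Hence \eqref{eq:cln} holds for all $\omega$-psh $g$.

We write $T_\ac$ for the absolutely continuous part of a positive $(1,1)$-current, and take its powers pointwise. If $T\in\{\sigma\}$ is closed and positive, then $\int_XT_\ac^n\le\vol(\sigma)$ \cite[Proposition 1.18]{BEGZ10}. If positive currents $T_j$, not necessarily closed, converge weakly to $T$, then \cite[Proposition 2.1]{Bou02} gives
\begin{equation}\label{eq:usc}
T_\ac^n\ge\liminf_j\,(T_j)_\ac^n\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:ac}
If $T$ is as in {\rm(P3)} and $\kappa$ is a K\"ahler form, then $T_\ac^n\ge f\omega^n$ and $\kappa\wedge T_\ac^{n-1}\le\kappa\wedge T^{n-1}$.
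\end{lemma}

\begin{proof}
Write $T^n=\tilde f\,d\lambda$ in a chart of $\Omega$. For a constant positive form $\eta$ with $\eta^n=d\lambda$, the mixed Monge--Amp\`ere inequality \cite[Theorem 1.3]{Din09} gives $T\wedge\eta^{n-1}\ge\tilde f^{1/n}d\lambda$. The same then holds for $T_\ac$, and the infimum over a countable dense set of $\eta$ gives the first claim. The second follows from Fatou's lemma, since local convolutions satisfy $T_\vep\to T_\ac$ a.e.\ and $T_\vep^{n-1}\to T^{n-1}$ weakly.
\end{proof}

\subsection{Envelopes}
For $v$ quasi-psh and $\{\sigma\}$ big, let $P_\sigma(-v)$ be the largest $\sigma$-psh function $w$ with $v+w\le0$. It has minimal singularities.

\begin{lemma}\label{lem:contact}
Let $v$ be $(j\omega-\sigma)$-psh for some $j>0$, and let $w=P_\sigma(-v)$. If both are locally bounded on $\Omega$, then $\sigma_w^n\le\id_{\{v+w=0\}}\,j^n\omega^n$.
\end{lemma}

\begin{proof}
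The obstacle $-v$ is lower semicontinuous, so the usual balayage argument \cite{BT82} shows that $\sigma_w^n$ vanishes on the open set $\Omega\cap\{v+w<0\}$. Moreover $\sigma_w^n\le(j\omega+dd^c(v+w))^n$. Now apply (P4) to the $j\omega$-psh functions $v+w\le0$.
\end{proof}

\subsection{Geodesics}
Let $A:=\{1<|z|<e\}\subset\C$ and $t:=\log|z|$. A function $G$ on $X\times A$ is \emph{invariant} if it depends only on $(x,t)$, and its slices are then written $g_t$. Forms and functions on $X$ are pulled back without mention. For a continuous form $\sigma$, closed or not, we call $G$ $\sigma$-psh if it is quasi-psh and $\sigma+dd^cG\ge0$. This property is stable under maxima, as one sees by comparing $\sigma$ locally with constant forms.

Let $u_0,u_1$ have minimal singularities, and put $L:=\|u_0-u_1\|_\infty$. The weak geodesic is the largest invariant $\theta$-psh function $U$ on $X\times A$ with $\limsup_{t\to i}u_t\le u_i$ for $i=0,1$. It is convex in $t$, and by \cite[Lemma 3.1 and Theorem 3.12]{DDL18}
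\begin{equation}\label{eq:geo}
|u_t-u_s|\le L|t-s|\quad\text{and}\quad t\mapsto E(u_t)\text{ is affine on }[0,1].
\end{equation}
In particular each $u_t$ has minimal singularities.

Extend $U$ by $u_0-Lt$ for $t\le0$ and by $u_1+L(t-1)$ for $t\ge1$. By \eqref{eq:geo} this glues $U$ to the maximum of these two functions, so the extension is $\theta$-psh on $X\times\C^*$. The function $U-L\log(|z|+|z|^{-1})$ differs from $\varphi$ by a bounded function, and it extends to a quasi-psh function on $X\times\mathbb P^1$. Thus $\Theta:=\theta+dd^cU$ extends to a closed positive current on this compact K\"ahler manifold, with potentials locally bounded on $\Omega\times\mathbb P^1$, and (P2) is available there. In particular
$$
R:=\Theta^n
$$
is a closed positive current of finite mass on $X\times A$, carried by $\Omega\times A$.

\subsection{Two local theorems}
For a weight $\phi$ on a ball $B\subset\C^n$, the Bergman kernel is
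$$
K_{B,\phi}(x):=\sup\Big\{|f(x)|^2: f\in\mathcal O(B),\ \int_B|f|^2e^{-\phi}d\lambda\le1\Big\}.
$$
It increases with $\phi$ and decreases with $B$. The measure $K_{B,\phi}e^{-\phi}d\lambda$ is unchanged by holomorphic changes of coordinates, and by adding a pluriharmonic function to $\phi$. In the next two statements $D\subset\C^N$ is a domain, and the constant $-\infty$ counts as psh.

\begin{itemize}
\item[(K)] If $\Phi(y,\tau)$ is psh on $D\times\{0<|\tau|<r\}$ and independent of $\arg\tau$, then $\inf_\tau\Phi(y,\tau)$ is psh on $D$ \cite{Kis78}.
\item[(B)] If $\Phi$ is psh on $D\times\mathbb B$, where $\mathbb B$ is the unit ball, then $y\mapsto\log K_{\mathbb B,\Phi(y,\cdot)}(0)$ is psh on $D$ \cite[Theorem 1.1]{Ber06}.
\end{itemize}

\section{Entropy}

This section allows us to restrict attention to the following endpoints.

\begin{definition}
A potential is \emph{admissible} if it equals $P_\theta(-v)$ for a bounded quasi-psh function $v$.
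\end{definition}

In K\"ahler classes, approximations with convergent entropy are obtained in \cite{BDL17} by solving Monge--Amp\`ere equations. We use instead a double envelope, analogous to the regularization of Lasry and Lions \cite{LL86}.

\begin{prop}\label{prop:approx}
If $u$ has minimal singularities and finite entropy, then there are admissible potentials $u^j\searrow u$ with $\limsup_j\Ent(u^j)\le\Ent(u)$.
\end{prop}

\begin{proof}
For $j$ so large that $j\omega>\theta$, set
$$
v_j:=P_{j\omega-\theta}(-u),\qquad u^j:=P_\theta(-v_j),\qquad D_j:=\{u+v_j=0\}.
$$
Each $v_j$ is bounded, because $v_j\ge-\sup_Xu$. The $v_j$ increase, so the $u^j$ decrease, and $u\le u^j\le-v_j$. If $g\ge u$ is smooth, then $-g\le v_j$ for large $j$. Hence $u^j\searrow u$.

Lemma \ref{lem:contact}, applied to each of the two envelopes, gives
$$
\int_{D_j}\omega^n\ge j^{-n}\int_X(j\omega-\theta)^n\ge1-\frac Cj,\qquad \MA(u^j)=f_j\omega^n\ \text{ with }\ f_j\le\frac{j^n}V.
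$$
Write $\MA(u)=f\omega^n$. Since $u=u^j$ on $D_j$, (P4) gives $f_j\ge\id_{D_j}f$. Both $f$ and $f_j$ have integral $1$, and the derivative of $x\log x$ on $(0,j^n/V]$ is at most $1+\log(j^n/V)$. Therefore
$$
\Ent(u^j)\le\int_{D_j}f\log f\,\omega^n+\Big(1+\log\frac{j^n}V\Big)\int_{X\setminus D_j}f\,\omega^n.
$$
The first term tends to $\Ent(u)$. The second tends to $0$, because
\[
\log j\int_{X\setminus D_j}f\,\omega^n\le\frac{C\log j}{\sqrt j}+2\int_{\{f>\sqrt j\}}f\log f\,\omega^n.\qedhere
\]
\end{proof}

\section{Convexity in big classes}

We begin with the inequality obtained by wedging with $R$. Here $U$ is any weak geodesic with minimal singularities.

\begin{prop}\label{prop:wedge}
Let $\sigma$ be a smooth closed real $(1,1)$-form and $\delta\ge0$ a continuous function on $X$. Let $G$ be an invariant $(\sigma+\delta\omega)$-psh function on $X\times A$, uniformly Lipschitz in $t\in[0,1]$, with slices locally bounded on $\Omega$. Then $F(t):=\int_Xg_t\,\MA(u_t)+nE_\sigma(u_t)$ satisfies
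$$
F(t)\le(1-t)F(0)+tF(1)+\frac1V\int_{X\times A}\delta\,\omega\wedge R.
$$
\end{prop}

\begin{proof}
By \eqref{eq:cln} and (P5), $F$ is continuous on $[0,1]$. Let $\eta(t)\ge0$ be a test function on $(0,1)$, so that $dd^c\eta=\eta''\,dt\wedge d\arg z/2\pi$. The product of $dd^c\eta$ with $n$ closed positive $(1,1)$-currents on $\Omega\times A$ can be computed slice by slice. This is clear for smooth potentials, and it follows for locally bounded ones by decreasing approximation. Using (P2) on $X\times\mathbb P^1$ and $\sigma\wedge\theta_\varphi^n=0$, we obtain
$$
V\int_0^1\eta''\,nE_\sigma(u_t)\,dt=\sum_{j=0}^{n-1}\int(U-\varphi)\,dd^c\eta\wedge\sigma\wedge\Theta^j\wedge\theta_\varphi^{n-1-j}=\int\eta\,\sigma\wedge R.
$$
The function $G^l:=\max(G,-l)$ is bounded and $R$ is closed, so the Bedford--Taylor product $dd^cG^l\wedge R:=dd^c(G^lR)$ is defined on all of $X\times A$, and
$$
V\int_0^1\eta''\int_Xg^l_t\,\MA(u_t)\,dt=\int G^l\,dd^c\eta\wedge R=\int\eta\,dd^cG^l\wedge R.
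$$
The measure $(\sigma+\delta\omega+dd^cG^l)\wedge R$ is at least $-C\omega\wedge R$, with $C$ independent of $l$. For any open $\Omega'\Subset\Omega$ it is nonnegative on $\Omega'\times A$ once $l$ is large. Add the two identities, let $l\to\infty$, and then let $\Omega'\nearrow\Omega$. This gives $V\int_0^1\eta''F\,dt\ge-\int\eta\,\delta\,\omega\wedge R$. So $-F''$ is at most a positive measure of mass $V^{-1}\int\delta\,\omega\wedge R$. The claim follows, since the Green function of $[0,1]$ is bounded by $1$.
\end{proof}

\subsection{Orthogonality}\label{sec:orth}
The aim of this subsection is the identity in Corollary \ref{cor:affine}. For bounded potentials it is a plain integration by parts. In a big class it needs the orthogonality relation, which we deduce from a Morse inequality, as in \cite{BDPP13}. The next two statements are consequences of \cite{Tos26}; we prove them independently.

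\begin{lemma}\label{lem:morse}
Let $\sigma\ge\theta$ be a smooth closed form, $T_0\in\{\sigma\}$ a positive current with minimal singularities, and $\kappa$ a K\"ahler form. If $m:=\vol(\sigma)-n\int_X\kappa\wedge T_0^{n-1}$ is positive, then $\vol(\sigma-\kappa)\ge m$.
\end{lemma}

\begin{proof}
For a positive definite $(1,1)$-form $\tau$ at a point, put
$$
Q(\tau):=\frac{n\kappa\wedge\tau^{n-1}+m\omega^n}{\tau^n}.
$$
This is a convex function of $\tau$, since the trace and the determinant of the inverse of a positive matrix are convex. If $b_1,\dots,b_n$ are the eigenvalues of $\kappa$ with respect to $\tau$, then $Q(\tau)=\sum b_i+m\omega^n/\tau^n$. As $\prod(1-b_i)\ge1-\sum b_i$ for $b_i\in[0,1]$, we have
\begin{equation}\label{eq:Q}
Q(\tau)\le1\quad\Longrightarrow\quad\tau\ge\kappa\ \text{ and }\ (\tau-\kappa)^n\ge m\omega^n.
\end{equation}
Let $\mathcal C$ be the set of $g\in L^1(\omega^n)$ for which some positive current $T\in\{\sigma\}$ satisfies $T_\ac>0$ and $Q(T_\ac)\le g$ a.e. This set is convex and stable under adding nonnegative functions.

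Given a bounded $f$ with $\inf f>0$, solve $T^n=cf\omega^n$ by (P3), where $c\int f\omega^n=\vol(\sigma)$. Lemma \ref{lem:ac} and (P1) give
$$
c\int_XfQ(T_\ac)\,\omega^n\le n\int_X\kappa\wedge T_\ac^{n-1}+m\le\vol(\sigma).
$$
So some $g\in\mathcal C$ satisfies $\int fg\,\omega^n\le\int f\omega^n$. It follows that the constant $1$ lies in the closure of $\mathcal C$. Otherwise Hahn--Banach gives $\xi\in L^\infty$ and $\vep>0$ with $\int\xi g\,\omega^n\ge\int\xi\,\omega^n+2\vep$ for all $g\in\mathcal C$. Then $\xi\ge0$, and $f=\xi+\vep$ yields a contradiction.

Choose $g_j\in\mathcal C$ with $g_j\ge1$ and $g_j\to1$ a.e., and corresponding currents $T_j$. We may assume that $T_j\to T$ weakly. Since $Q(g_j(T_j)_\ac)\le1$, \eqref{eq:Q} shows that $T_j-g_j^{-1}\kappa$ is positive and that $(T_j-g_j^{-1}\kappa)_\ac^n\ge g_j^{-n}m\omega^n$. By \eqref{eq:usc}, the closed positive current $T-\kappa$ satisfies $(T-\kappa)_\ac^n\ge m\omega^n$. Integrating proves the lemma.
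\end{proof}

\begin{prop}\label{prop:orth}
We have $\int_X\theta\wedge\theta_\varphi^{n-1}\le V$.
\end{prop}

\begin{proof}
Choose a K\"ahler form $\kappa$ and $c>0$ with $0\le\theta+\kappa\le c\,\theta_\psi$. For small $s>0$, let $T_s$ have minimal singularities in the class of $\sigma_s:=\theta+s(\theta+\kappa)$. The current $\theta_\varphi+s(\theta+\kappa)$ lies in $\{\sigma_s\}$, and $T_s+s(c\,\theta_\psi-\theta-\kappa)$ lies in $(1+cs)\{\theta\}$. So (P1) gives
$$
\vol(\sigma_s)\ge V+ns\int_X(\theta+\kappa)\wedge\theta_\varphi^{n-1},\qquad
\int_X\kappa\wedge T_s^{n-1}\le(1+cs)^{n-1}\int_X\kappa\wedge\theta_\varphi^{n-1}.
$$
By Lemma \ref{lem:morse}, $(1+s)^nV=\vol(\sigma_s-s\kappa)\ge V+ns\int_X\theta\wedge\theta_\varphi^{n-1}-O(s^2)$. Now let $s\to0$.
\end{proof}

\begin{corollary}\label{cor:affine}
If $u$ has minimal singularities, then
$$
\int_Xu\,\MA(u)+nE_\theta(u)=(n+1)E(u)+\int_X\varphi\,\omega^n.
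$$
In particular the left-hand side is affine along weak geodesics.
\end{corollary}

\begin{proof}
Let $S:=S(u,\varphi)$ and $\varphi_l:=\max(\varphi,-l)$, and let $\kappa\ge\theta$ be a K\"ahler form. By \eqref{eq:ibp}, the positive measures $\nu_l:=(\kappa+dd^c\varphi_l)\wedge S$ on $\Omega$ have mass $\int\kappa\wedge S$. On each compact subset of $\Omega$ they eventually equal $\nu:=(\kappa-\theta+\theta_\varphi)\wedge S$. By (P1) and Proposition \ref{prop:orth}, the mass of $\nu$ is at least $\int\kappa\wedge S$. Hence $\nu_l\to\nu$ in total variation. Taking $g=\varphi_l$ and $v=\varphi$ in \eqref{eq:ibp} and letting $l\to\infty$, we get
$$
\int_X\varphi\,(\theta_u^n-\theta_\varphi^n)=\int_X(u-\varphi)(\theta_\varphi-\theta)\wedge S.
$$
Add $\int_X(u-\varphi)\theta_u^n$ to both sides and divide by $V$.
\end{proof}

\subsection{From local to global potentials}
Fix finitely many charts $x_\alpha$ onto $\{|x|<4\}\subset\C^n$ such that the sets $\{|x_\alpha|<1\}$ cover $X$, and write $\theta=dd^c\rho_\alpha$ in each. Put $O_\alpha:=\{|x_\alpha|<2\}$, and let $B_\alpha(x,r)$ denote coordinate balls. By compactness there is $a>1$ such that
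\begin{equation}\label{eq:balls}
B_\alpha(x,r/a)\subset B_\beta(x,r)\qquad\text{for }x\in O_\alpha\cap O_\beta,\ 0<r\le1.
\end{equation}
Set $C_0:=2n\log a$ and $\chi_\alpha:=-C_0\max(|x_\alpha|^2-1,0)^3$. Differentiating, we find a constant $C_1$ with $dd^c\chi_\alpha\ge-C_1|\chi_\alpha|^{1/3}\omega$ on $O_\alpha$. A maximum or minimum over $\alpha$ at a point $x$ always runs over the indices with $x\in O_\alpha$.

\begin{lemma}\label{lem:glue}
Let $G_\alpha$ be $\sigma$-psh on $O_\alpha\times A$, and let $\delta:X\to[0,C_0]$ be continuous. Suppose that $G_\beta\le G_\alpha+\delta$ a.e.\ on the overlaps, for all $\alpha,\beta$. Then $G:=\max_\alpha(G_\alpha+\chi_\alpha)$ is $(\sigma+C_1\delta^{1/3}\omega)$-psh on $X\times A$, and $\min_\alpha G_\alpha\le G\le\max_\alpha G_\alpha$.
\end{lemma}

\begin{proof}
The assumed inequality holds everywhere, because the $G_\alpha$ are quasi-psh. Fix $x\in X$. Some $\chi_\alpha$ vanishes near $x$, which gives the bounds on $G$. If $x\notin O_\beta$ or $\chi_\beta(x)<-\delta(x)$, then $G_\beta+\chi_\beta\le G_\alpha$ over a neighbourhood of $x$, wherever the left side is defined. So $\beta$ can be dropped from the maximum there. For any $\vep>0$, the remaining indices satisfy $dd^c\chi_\beta\ge-(C_1\delta^{1/3}+\vep)\omega$ near $x$. Thus $G$ is $(\sigma+(C_1\delta^{1/3}+\vep)\omega)$-psh on $X\times A$ for every $\vep>0$.
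\end{proof}

\subsection{A Laplacian estimate}\label{sec:reg}
In this subsection and the next, the endpoints $u_i=P_\theta(-v_i)$ are admissible. We subtract a constant from $\psi$ so that $\psi\le\min(u_0,u_1)$, and hence $\psi\le U$. Constants may depend on these data, but not on $k$, $t$ or $x$. The local weights $\phi^\alpha_t:=\rho_\alpha+u_t$ are psh in $(x,z)$. For $x\in O_\alpha\cap\Omega$, let $m^\alpha_s(x,t)\ge0$ be the mean of $\phi_t^\alpha-\phi_t^\alpha(x)$ over $B_\alpha(x,s)$.

\begin{prop}\label{prop:lap}
There is $b>0$ such that, with $h:=b(1-\psi)$,
\begin{equation}\label{eq:lap}
\inf_{0<s<k^{-1/2}}\big(k\,m_s^\alpha(x,t)-n\log(ks^2)\big)\le h(x)
\end{equation}
for all $k\ge1$, $t\in[0,1]$ and $x\in O_\alpha\cap\Omega$. Moreover each $u_t$ has locally bounded Laplacian on $\Omega$.
\end{prop}

\begin{proof}
For $x\in O_\alpha$ and $0<s<1$ define
$$
N_\alpha(x,t,s):=\sup_\gamma\frac1{2\pi}\int_0^{2\pi}\phi_t^\alpha\big(\gamma(e^{i\vartheta})\big)\,d\vartheta-\rho_\alpha(x),
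$$
where $\gamma$ runs over the holomorphic maps from the closed unit disc to $B_\alpha(x,s)$ with $\gamma(0)=x$. We claim that, for $i=0,1$,
\begin{equation}\label{eq:N}
N_\alpha(\cdot,\cdot,s/a)\le N_\beta(\cdot,\cdot,s),\qquad u_t+m_s^\alpha\le N_\alpha,\qquad N_\alpha+v_i\le L|t-i|+Cs^2.
\end{equation}
The first inequality follows from \eqref{eq:balls}, since $\rho_\alpha-\rho_\beta$ is pluriharmonic. The second follows by averaging over linear discs. For the third, note that $\phi_t^\alpha\le\rho_\alpha-v_i+L|t-i|$, and that $y\mapsto\rho_\alpha(y)-v_i(y)-C|y-x|^2$ is plurisuperharmonic for $C$ large.

Now replace $N_\alpha$ by its upper semicontinuous regularization. Writing $\gamma=x+\tau\gamma_1$, with $\gamma_1$ a disc in $\mathbb B$ centred at $0$, we see that $\rho_\alpha(x)+N_\alpha(x,t,|\tau|)$ is a regularized supremum of psh functions of $(x,z,\tau)$. So it is psh, and it has changed only on a null set. The inequalities \eqref{eq:N} persist; for the third one this is because $N_\alpha+v_i$ is quasi-psh. By (K),
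$$
\Gamma_\alpha:=\inf_{0<s<k^{-1/2}}\big(kN_\alpha-n\log(ks^2)\big)\ge kU
$$
is $k\theta$-psh on $O_\alpha\times A$, and $\Gamma_\alpha\le\Gamma_\beta+C_0$ by \eqref{eq:N}. Lemma \ref{lem:glue} with $\delta=C_0$ yields an invariant $(k\theta+C\omega)$-psh function $\Gamma$ such that
$$
\Gamma_\alpha-C_0\le\Gamma\le k(-v_i+L|t-i|)+C.
$$
Choose $c>0$ with $c\,\theta_\psi\ge C\omega$. Then $W:=(\Gamma-C+c\psi)/(k+c)$ is $\theta$-psh, and $w_t-L|t-i|\le-v_i$. Since $u_i=P_\theta(-v_i)$, this gives $w_t\le u_i+L|t-i|$. Hence $W\le U$ by the definition of the geodesic. Thus $\Gamma_\alpha-kU\le C_0+C+c(U-\psi)$, which proves \eqref{eq:lap} for $0<t<1$. The left side of \eqref{eq:lap} is Lipschitz in $t$, so the endpoints are included.

Both $k\,m_s^\alpha$ and $-n\log(ks^2)$ are nonnegative in \eqref{eq:lap}. So for every $k$ there is $s<k^{-1/2}$ at which both are at most $h+1$. It follows that $\liminf_{s\to0}s^{-2}m_s^\alpha\le(h+1)e^{h+1}$. Green's formula gives $m_s^\alpha\ge c_ns^{2-2n}\Delta\phi^\alpha_t(B_\alpha(x,s/2))$ with $c_n>0$. Hence the lower density of the measure $\Delta\phi_t^\alpha$ is bounded at \emph{every} point of $O_\alpha\cap\Omega$, locally uniformly. A singular measure has infinite density almost everywhere with respect to itself. Therefore $\Delta\phi_t^\alpha$ is absolutely continuous there, with locally bounded density \cite[Theorems 7.14 and 7.15]{Rud87}.
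\end{proof}

It follows that $\MA(u_t)=f_t\omega^n$, where $f_t$ is computed pointwise from the complex Hessian. Also $u_t\in W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, so $u_t$ has a second order Taylor expansion at almost every point, given by its weak derivatives \cite{CZ61}.

\subsection{Local Bergman kernels}
For $1\le\Lambda<\sqrt k$, define a function of $(x,t)\in(O_\alpha\cap\Omega)\times[0,1]$ by
$$
p_\alpha(\Lambda):=\log\Big(\frac{2^nn!}{Vk^n}\,K_{B_\alpha(x,\Lambda/\sqrt k),\,k\phi_t^\alpha}(x)\,e^{-k\phi_t^\alpha(x)}\,\frac{d\lambda_\alpha}{\omega^n}(x)\Big).
$$

\begin{lemma}\label{lem:bergman}
After enlarging the constant $b$ in $h$, the following hold.
\begin{itemize}
\item[(i)] $kU+p_\alpha(\Lambda)$ extends to a $(k\theta-\Ric(\omega))$-psh function on $O_\alpha\times A$, which is $kL$-Lipschitz in $t$.
\item[(ii)] $p_\alpha(\Lambda)+2n\log\Lambda$ is convex and nondecreasing in $\log\Lambda$.
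\item[(iii)] $p_\beta(\Lambda)\le p_\alpha(\Lambda/a)$ on the overlaps, if $\Lambda\ge a$.
\item[(iv)] $p_\alpha(\Lambda)\le h$.
\item[(v)] For each $t$ and a.e.\ $x$, the limit $\lim_{k\to\infty}p_\alpha(\Lambda)$ exists for all $\Lambda$, and it decreases to $\log f_t(x)$ as $\Lambda\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply (B) to the weight $k\phi_t^\alpha(x+\tau w)$, $w\in\mathbb B$, with parameters $(x,z,\tau)$ and $|\tau|<1$. After rescaling, it shows that $\log K_{B_\alpha(x,|\tau|),k\phi_t^\alpha}(x)+2n\log|\tau|$ is psh in $(x,z,\tau)$, across $\tau=0$ as well. This gives (i) and (ii); the Lipschitz bound comes from monotonicity in the weight. Item (iii) follows from \eqref{eq:balls}, monotonicity in the domain, and the invariance of $K e^{-\phi}d\lambda$.

For (iv), let $B=B_\alpha(x,s)$ with $s<k^{-1/2}$, and let $f$ be holomorphic on $B$. The submean inequality for $\log|f|^2$ and Jensen's inequality give
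$$
\log|f(x)|^2-k\phi_t^\alpha(x)\le k\,m_s^\alpha+\log\Big(\frac1{\lambda(B)}\int_B|f|^2e^{-k\phi_t^\alpha}d\lambda\Big).
$$
Hence $p_\alpha(\Lambda)\le k\,m_s^\alpha-n\log(ks^2)+C$, and \eqref{eq:lap} applies.

For (v), let $x$ be a point where $\phi^\alpha_t$ has a second order expansion, with Levi form $\ell\ge0$. As $k\to\infty$, uniformly on $|w|\le\Lambda$,
$$
k\phi_t^\alpha(x+w/\sqrt k)-k\phi_t^\alpha(x)={\rm Re}\,P_k(w)+\ell(w)+o(1),
$$
where $P_k$ is a holomorphic polynomial vanishing at $0$. Hence $k^{-n}Ke^{-k\phi_t^\alpha}$ at $x$ tends to $K_{\Lambda\mathbb B,\ell}(0)$. By circular symmetry this equals $\big(\int_{|w|<\Lambda}e^{-\ell}d\lambda\big)^{-1}$, which decreases to $\pi^{-n}\det\ell$ as $\Lambda\to\infty$. Finally, $(dd^c\phi_t^\alpha)^n=2^nn!\,\pi^{-n}\det\ell\;d\lambda$.
\end{proof}

\subsection{Convexity of the Mabuchi functional}

\begin{proof}[Proof of Theorem \ref{thm:main}]
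By \eqref{eq:geo}, $u_t$ has minimal singularities and $E(u_t)$ is affine. It remains to prove the convexity inequality for $\Ent(u_t)-nE_{\Ric(\omega)}(u_t)$. In the first two steps $u_0$ and $u_1$ are admissible.

\smallskip
\noindent\textbf{Step 1: Gluing the Bergman kernels.}
Fix $c>0$ with $c\,\theta_\psi\ge\Ric(\omega)$, and enlarge $b$ so that $c(U-\psi)\le h$. Given an integer $M\ge1$, put $\Lambda:=a^{M^2}$, and for $k>\max(\Lambda^2,c)$ set
$$
q_\alpha:=\max\big(p_\alpha(\Lambda),\ c(\psi-U)-M\big),\qquad q:=\max_\alpha(q_\alpha+\chi_\alpha).
$$
These functions lie between $-h-M$ and $h$. By Lemma \ref{lem:bergman}(i) and the choice of $c$, each $kU+q_\alpha$ is $(k\theta-\Ric(\omega))$-psh and uniformly Lipschitz in $t$.

We now compare two charts. By (iii) and the monotonicity in (ii), $p_\beta(\Lambda)\le p_\alpha(\Lambda/a)\le q_\alpha+C_0$. Since $\log(\Lambda/a)=(1-M^{-2})\log\Lambda$, the convexity in (ii) and the bound (iv) also give
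$$
p_\alpha(\Lambda/a)\le(1-M^{-2})\,p_\alpha(\Lambda)+M^{-2}p_\alpha(1)\le q_\alpha+M^{-2}(h-q_\alpha).
$$
Therefore
$$
q_\beta\le q_\alpha+\delta_M,\qquad\delta_M:=\min\Big(C_0,\frac{2h+M}{M^2}\Big).
$$
The function $\delta_M$ is continuous on $X$, does not depend on $k$, and tends to $0$ on $\Omega$ as $M\to\infty$. By Lemma \ref{lem:glue}, $kU+q$ is $(k\theta-\Ric(\omega)+C_1\delta_M^{1/3}\omega)$-psh on $X\times A$.

\smallskip
\noindent\textbf{Step 2: Passing to the limit.}
Apply Proposition \ref{prop:wedge} with $G=kU+q$ and $\sigma=k\theta-\Ric(\omega)$. The term $k\big[\int_Xu_t\,\MA(u_t)+nE_\theta(u_t)\big]$ is affine by Corollary \ref{cor:affine}, so it cancels. Thus $F_{k,M}(t):=\int_Xq_t\,\MA(u_t)-nE_{\Ric(\omega)}(u_t)$ satisfies
$$
F_{k,M}(t)\le(1-t)F_{k,M}(0)+tF_{k,M}(1)+\frac{C_1}V\int_{X\times A}\delta_M^{1/3}\,\omega\wedge R.
$$
Recall that $\MA(u_t)=f_t\omega^n$ and that $h$ is integrable for this measure. Let $k\to\infty$ using dominated convergence, and then let $M\to\infty$ using monotone convergence. By Lemma \ref{lem:bergman}(v) and $\max_\alpha\chi_\alpha=0$, we find that $\int_Xq_t\,\MA(u_t)$ tends to $\Ent(u_t)$ for each $t\in[0,1]$. The error term tends to $0$, because $\omega\wedge R$ is a finite measure carried by $\Omega\times A$. This proves the theorem for admissible endpoints.

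\smallskip
\noindent\textbf{Step 3: Arbitrary endpoints.}
If $u_0$ or $u_1$ has infinite entropy, there is nothing to prove. Otherwise take $u_i^j\searrow u_i$ as in Proposition \ref{prop:approx}. The geodesics $U^j$ joining $u_0^j$ to $u_1^j$ decrease to a $\theta$-psh function which is at least $U$. This limit is at most $(1-t)u_0+tu_1$, so it equals $U$. By (P5), the energies of $u_t^j$ converge to those of $u_t$, and $\MA(u_t^j)\to\MA(u_t)$ weakly. Entropy is lower semicontinuous under weak convergence of measures. Hence
\begin{align*}
\cM_{\theta,\varphi}(u_t)\le\liminf_j\cM_{\theta,\varphi}(u_t^j)
&\le\limsup_j\big((1-t)\cM_{\theta,\varphi}(u_0^j)+t\cM_{\theta,\varphi}(u_1^j)\big)\\
&\le(1-t)\cM_{\theta,\varphi}(u_0)+t\cM_{\theta,\varphi}(u_1).\qedhere
\end{align*}
\end{proof}

\end{document}
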